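\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{thmtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\operatorname{red}}

\title{Non-Archimedean Hyperbolic Hypersurfaces\\ of Linear Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a complete algebraically closed non-archimedean field of any characteristic, for instance $\mathbb{C}_{p}$. We study how small the degree of a $K$-analytically hyperbolic hypersurface in $\mathbb{P}^{n}$ can be, and show that the least such degree grows linearly in $n$:
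\begin{quote}
For every $d \geq 48n$ there is a non-empty open set of smooth hypersurfaces $X \subset \mathbb{P}^{n}_{K}$ of degree $d$ such that every analytic map from a connected algebraic group to $X$, or to $\mathbb{P}^{n} \setminus X$, is constant.
\end{quote}
More precisely, every analytic disk or annulus in $X$ or its complement stays in one residue class, and the Jacobian of every curve on $X$ has toric rank at least three. The same holds for hypersurfaces in any projective variety of dimension $n$. The proof uses no derivatives. It combines Rouch\'e's theorem with an equation whose coefficients lie at widely separated scales and whose monomials are prescribed by an expanding graph.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{Hyperbolicity and Degree}
\label{degsec}

Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. A $K$-variety is called \emph{hyperbolic} if it receives no non-constant analytic map from $\mathbb{A}^{1}$. A stronger form of the notion \cite{JV} asks the same for every connected algebraic group. The non-archimedean versions of the conjectures of Kobayashi and Zaidenberg predict that a general hypersurface $X \subset \mathbb{P}^{n}$ and its complement are hyperbolic once the degree is about $2n$; see \cite{HY} and \cite{AWW}. One cannot go much lower, since every hypersurface of degree at most $2n-3$ contains a line.

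A first test of this prediction is whether there is even one smooth hypersurface with these properties whose degree is linear in $n$. We answer this for every $K$. The cases of most interest are $\mathbb{C}_{p}$ and the completed algebraic closure of $\mathbb{F}_{p}((t))$. Their residue field is $\overline{\mathbb{F}}_{p}$, so one cannot appeal to a very general special fibre.

\subsubsection{Wronskians and Rescaling}

Over $\mathbb{C}$ there are two classical ways to build examples. The first applies Cartan's second main theorem to a sum of powers of linear forms. It has non-archimedean counterparts, but the Wronskian estimate behind it leads to degrees quadratic in $n$. The second deforms a union of hyperplanes, and uses Brody's rescaling lemma to obtain an entire curve in the limit. In residue characteristic $p$ rescaling is of little use. For example, the maps $z \mapsto z^{p^{m}}$ send the closed unit disk onto itself, yet they tend to zero on every smaller concentric disk and their derivatives tend to zero uniformly.

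\subsubsection{The Role of Divisibility}
\label{divsec}

We use the following simple mechanism instead. Let $h_{1}, \dots, h_{q}$ be linear forms in general position, and suppose the equation of $X$ can be written as
\begin{equation}
\label{modeleq}
F = h_{i} P A + c P h_{j}^{e} + R
\end{equation}
with $c \in K^{\times}$. Consider an open disk in $X$ which lies in one residue class of $\mathbb{P}^{n}$, and suppose that at its boundary $R$ is smaller than the middle term. By Rouch\'e's theorem the first two terms have equally many zeros in the disk. So if $h_{i}$ vanishes somewhere in the disk, then so does $h_{j}$. At most $n$ of the forms can vanish in a residue class, so a long enough chain of such implications shows that $h_{i}$ has no zero at all.

The difficulty is that the relative sizes of the terms of $F$ depend on the boundary point, and any given decomposition (\ref{modeleq}) fails at some points. Most of this paper is spent constructing an $F$ which carries many implications, only a few of which fail at any one point.

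\subsection{Results}
\label{resultsec}

Let $K$ be a field complete for a non-trivial non-archimedean valuation $v$, not necessarily algebraically closed. Let $Y$ be a projective $K$-variety of dimension $n \geq 2$, and $\mathcal{L}$ an ample and globally generated line bundle on $Y$. Fix sections $x_{0}, \dots, x_{n}$ of $\mathcal{L}$ defining a finite map $\pi : Y \to \mathbb{P}^{n}$. The main case is $Y = \mathbb{P}^{n}$ with $\mathcal{L} = \mathcal{O}(1)$.

A \emph{residue class} of $Y$ is the set of points whose images under $\pi$ reduce to a given closed point. A section $G$ of $\mathcal{L}^{d}$ is \emph{integral} if $|G| \leq \max_{i} |x_{i}|^{d}$ everywhere on $Y^{\an}$. By compactness of $Y^{\an}$, the integral sections form an open neighbourhood of zero in $H^{0}(Y, \mathcal{L}^{d})$.

Fix integers
\[ \kappa \geq 3, \hspace{3em} d \geq 12(\kappa+1)n, \]
and assume that the residue field of $K$ has at least $(\kappa+1)n$ elements. In \S\ref{constrsec} we write down a form $F_{0} \in K[x_{0}, \dots, x_{n}]$ of degree $d$. In the next two theorems $G$ is \emph{any} integral section of $\mathcal{L}^{d}$, and $X \subset Y$ is the hypersurface defined by $F = F_{0} + G$. Curves and maps may be defined over any complete algebraically closed extension of $K$.

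\begin{thm}
\label{annulusthm}
Let $C$ be a disk or an annulus, open or closed, where the radii $0$ and $\infty$ are allowed for open ends. Let $f : C \to Y^{\an}$ be an analytic map whose image is either contained in $X$ or disjoint from $X$. Then $f(C)$ lies in a single residue class.
\end{thm}

For a smooth connected projective curve $C$, write $t(C)$ for the toric rank of the semistable reduction of its Jacobian. It is at most the genus of $C$.

\begin{thm}
\label{curvethm}
Let $f : C \to Y$ be a non-constant map from a smooth connected projective curve. If $f(C) \subset X$ then $t(C) \geq \kappa$. Otherwise
\[ 2\,t(C) + \# f^{-1}(X) \geq \kappa + 1 , \]
where points are counted without multiplicity.
\end{thm}

Taking $\kappa = 3$ answers the question of \S\ref{degsec}.

\begin{cor}
\label{hypcor}
Suppose that $K$ is algebraically closed, $Y$ is smooth, $\mathcal{L}$ is very ample and $d \geq 48n$. Then $|\mathcal{L}^{d}|$ has a non-empty open subset, for the topology of $K$, consisting of smooth hypersurfaces $X$ such that:
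\begin{itemize}
\item[(a)] every analytic map from a smooth connected algebraic group to $X$ or to $Y \setminus X$ is constant;
\item[(b)] every analytic map from a punctured disk to $X$ or to $Y \setminus X$ extends to a map from the disk to $Y$; and
\item[(c)] when $\pi$ is the identity of $\mathbb{P}^{n}$, every analytic map from the closed unit disk to $X$ or to $\mathbb{P}^{n} \setminus X$ is $1$-Lipschitz for the spherical metric.
\end{itemize}
In particular the least degree of a smooth hyperbolic hypersurface in $\mathbb{P}^{n}_{K}$ lies between $2n-2$ and $48n$.
\end{cor}

\begin{proof}
The ball of sections $F_{0} + G$ is Zariski dense, so by Bertini's theorem those defining smooth hypersurfaces form a non-empty open set. Each residue class lies in the inverse image under $\pi$ of a closed unit polydisk, which is affinoid. So the maps in \autoref{annulusthm} are given by bounded analytic functions. Such functions extend across a puncture, which gives (b). A power series bounded by $1$ on the unit disk is $1$-Lipschitz, which gives (c).

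Bounded functions on $\mathbb{G}_{a}$ and $\mathbb{G}_{m}$ are constant, so (a) holds for these groups, and hence for all connected linear groups. As in \cite{JV}, Chevalley's structure theorem and Raynaud's uniformization \cite{BL} now reduce (a) to a map $f$ from an abelian variety $B$ with good reduction. This map is algebraic by GAGA. By Bertini's theorem over the residue field, $B$ contains a curve $C$ with good reduction which is a complete intersection of very ample divisors. As $t(C) = 0$, \autoref{curvethm} shows that $f$ is constant on $C$. The globally generated bundle $f^{*}\mathcal{L}$ therefore has degree zero with respect to a polarization. So it is trivial, and $f$ is constant.
\end{proof}

Part (c) implies that Cherry's analogue \cite{Ch96} of the Kobayashi semi-distance separates points on $X$ and on its complement. Because the theorems hold on a ball, they also give examples over global fields.

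\begin{cor}
\label{globalcor}
Let $d \geq 48n$.
\begin{itemize}
\item[(a)] If $\mathbb{F}$ is a finite field with at least $4n$ elements, there is a smooth hypersurface of degree $d$ in $\mathbb{P}^{n}$ over $\mathbb{F}(t)$ which, over $\overline{\mathbb{F}(t)}$, receives no non-constant map from a curve of genus at most two or from a curve defined over $\overline{\mathbb{F}}$.
\item[(b)] A positive proportion of the hypersurfaces of degree $d$ in $\mathbb{P}^{n}$ over $\mathbb{Q}$, ordered by height, receive no non-constant map over $\overline{\mathbb{Q}}$ from a curve whose Jacobian has complex multiplication.
\end{itemize}
\end{cor}

\begin{proof}
Apply \autoref{curvethm} with $\kappa = 3$ and $K = \mathbb{F}((t))$, respectively $K = \mathbb{Q}_{p}$ for a prime $p \geq 4n$. The curves in question have toric rank at most two; for (b) this is because an abelian variety with complex multiplication has potentially good reduction. Finally, $\mathbb{F}(t)$ is dense in $\mathbb{F}((t))$, and a $p$-adic ball in a projective space contains a positive proportion of the rational points.
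\end{proof}

\begin{rem}
We determine the order of growth of the least degree, but we do not reach the predicted constant $2$, and we prove nothing about Zariski-general hypersurfaces. The conclusion of \autoref{curvethm} cannot hold on a Zariski open set: hypersurfaces with good reduction are Zariski dense, and each contains curves with good reduction.
\end{rem}

\subsection{Techniques}

We take $q = (\kappa+1)n$ hyperplanes and regard them as the vertices of a directed graph in which eleven edges leave each vertex. The largest term of $F_{0}$ is divisible by $(h_{1} \cdots h_{q})^{12}$. Each later term removes one further factor $h_{i}$ and restores the degree with a power of some $h_{j}$. This encodes the edge $i \to j$ as a decomposition (\ref{modeleq}). The repeated factors are what allow a single hyperplane to take part in several implications.

This list of terms is of no use at points very close to some of the hyperplanes. We therefore repeat it for every set $I$ of at most $n$ hyperplanes, with the forms indexed by $I$ deleted, and give each term in the resulting sequence its own scale. At a given point at most $n$ of the $h_{i}$ are small, and each of them can interfere with only one scale. It follows that, away from the vertices corresponding to small forms, at most $n$ edges fail (\autoref{leadingprop}).

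If the graph is an expander, such damage leaves fewer than $n$ vertices in small sets closed under the surviving implications. This forces a curve with non-constant reduction to branch in more than $\kappa$ directions (\autoref{valenceprop}), and both theorems follow.

\subsection{Relation to Other Work}

Over $\mathbb{C}$, the hyperbolicity of a general hypersurface of large degree is proved in \cite{Br}. Examples of quadratic degree were obtained from sums of powers by Siu--Yeung \cite{SY} and Shiffman--Zaidenberg \cite{SZ}. The deformation method is due to Zaidenberg \cite{Za}. Duval \cite{Du} refined it to a sequence of perturbations by monomials at separated scales, and Huynh \cite{Hu} extended this to all dimensions, again in quadratic degree. The shape of our equation is taken from these last two papers. They analyze reduced arrangements by passing to limits of Brody curves. We use repeated hyperplanes and an expanding graph, and count zeros on the given curve.

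The non-archimedean theory begins with the work of Berkovich \cite{Be} and Cherry \cite{Ch94}, who studied an analytic map through its reduction, as we do. Examples built from non-archimedean versions of Cartan's theorem appear in \cite{KT} and \cite{HY}. For complements of divisors with sufficiently many components, sharp results are known by \cite{Ru}, \cite{AWW} and \cite{ACW}. They rest on the fact that at most $n$ forms in general position can be small at one point, which we also use. They do not apply to a smooth hypersurface, whose complement has no non-constant units.

If the residue field is uncountable of characteristic zero, Clemens's theorem \cite{Cl} gives special fibres of degree $2n-1$ without rational curves, and their lifts contain no entire curves. We know of no published construction in linear degree over $\mathbb{C}_{p}$ or over the completed algebraic closure of $\mathbb{F}_{p}((t))$. For comparisons between the various notions of non-archimedean hyperbolicity we refer to \cite{JV} and \cite{RV}.

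\subsection{Conventions}

Analytic spaces are those of Berkovich; the facts we need about curves are collected in Appendix~\ref{curveapp}. We write $\mathcal{O}_{K}$ for the valuation ring, and a tilde denotes reduction. For a section $G$ of $\mathcal{L}^{e}$ and a point $z \in Y^{\an}$ we set
\[ v_{z}(G) = v\big( (G/x_{i}^{e})(z) \big) \in \mathbb{R} \cup \{ \infty \}, \]
where $i$ is any index for which $|x_{i}(z)|$ is maximal. Thus $G$ is integral exactly when $v_{z}(G) \geq 0$ for all $z$. We write $\red(z)$ for the reduction of $\pi(z)$, which is a point, not necessarily closed, of the scheme $\mathbb{P}^{n}_{\widetilde{K}}$. Throughout, $q = (\kappa+1)n$ and $[q] = \{ 1, \dots, q \}$. Graphs may have loops and multiple edges.

\section{Forms with Separated Scales}
\label{formsec}

In this section we construct $F_{0}$ and describe its leading terms at an arbitrary point of $Y^{\an}$. Curves play no role yet.

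\subsection{An Expanding Graph}

The graph comes from the usual counting argument for expanders, which goes back to Pinsker \cite{Pi}.

\begin{lem}
\label{graphlem}
There is a directed graph on $[q]$, with eleven edges leaving each vertex, which has the following property. Whenever $W \subset U \subset [q]$ with $|W| = n$ and $|U| = 2n$, more than $n$ edges start in $W$ and end outside $U$.
\end{lem}

\begin{proof}
Put $b = \kappa + 1 \geq 4$, so that $q = bn$. Choose the endpoints of the $11q$ edges independently and uniformly at random. For a fixed pair $(W,U)$, the number $Z$ of edges from $W$ to $[q] \setminus U$ is binomial, with $11n$ trials and success probability $1 - 2/b$. Markov's inequality applied to $\theta^{Z}$, with $\theta = 1/(5(b-2)) < 1$, gives
\[ \Pr(Z \leq n) \leq \theta^{-n} \left( \frac{2}{b} + \frac{b-2}{b}\,\theta \right)^{11n} = \left( 5(b-2) \left( \frac{11}{5b} \right)^{11} \right)^{n} . \]
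The number of pairs $(W,U)$ is a multinomial coefficient, which is at most $(b^{b}/(b-2)^{b-2})^{n}$. So the probability that some pair fails is at most $\rho^{n}$, where
\[ \rho = \frac{b^{b}}{(b-2)^{b-2}} \cdot 5(b-2) \left( \frac{11}{5b} \right)^{11} . \]
For $b = 4$ we have $\rho = 640 \cdot (11/20)^{11} < 0.9$. For $b \geq 5$ the first factor is less than $7.4\, b^{2}$, so $\rho < 37 \cdot (11/5)^{11} b^{-8} < 0.6$.
\end{proof}

Fix such a graph. Set $\ell = 11q$, and list its edges in any order as $a_{k} \to b_{k}$ for $1 \leq k \leq \ell$.

\subsection{The Construction}
\label{constrsec}

Choose $\alpha_{1}, \dots, \alpha_{q} \in \mathcal{O}_{K}$ with distinct residues, and put
\[ h_{j} = x_{0} + \alpha_{j} x_{1} + \cdots + \alpha_{j}^{n} x_{n} \hspace{2em} (j \in [q]) . \]
Let $\widetilde{H}_{j} \subset \mathbb{P}^{n}_{\widetilde{K}}$ be the hyperplane defined by the reduction of $h_{j}$. By the Vandermonde determinant, no point lies on more than $n$ of the $\widetilde{H}_{j}$.

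For a subset $I \subset [q]$ with $|I| \leq n$ and an integer $0 \leq k \leq \ell$, define
\[ P_{I,k} = \prod_{j \notin I} h_{j} \cdot \prod_{\substack{k < r \leq \ell \\ a_{r} \notin I}} h_{a_{r}} . \]
Its degree is at most $12q \leq d$. Two properties are immediate from the definition:
\begin{align}
\label{divprop}
P_{I,k} &\textrm{ divides } P_{I',k'} &&\textrm{if } I' \subset I \textrm{ and } k' \leq k, \\
\label{stepprop}
P_{I,k-1} &= h_{a_{k}} P_{I,k} &&\textrm{if } k \geq 1 \textrm{ and } a_{k} \notin I .
\end{align}
Let $\tau(I,k) = b_{k}$ if $k \geq 1$ and $b_{k} \notin I$, and otherwise let $\tau(I,k)$ be the least element of $[q] \setminus I$. Set
\[ M_{I,k} = P_{I,k} \cdot h_{\tau(I,k)}^{\,d - \deg P_{I,k}} . \]
This is a product of $d$ of the linear forms, and $h_{j}$ occurs in it if and only if $j \notin I$.

We order the pairs $(I,k)$ as follows. First list the sets $I$ in order of non-decreasing cardinality. Then replace each $I$ by the \emph{block} $(I,0), (I,1), \dots, (I,\ell)$. Write $(I_{s}, k_{s})$, for $1 \leq s \leq T$, for the resulting sequence, and call $k_{s}$ the \emph{level} of $s$.

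Fix $\varpi \in K$ with $0 < |\varpi| < 1$, and normalize the valuation so that $v(\varpi) = 1$. Put $\Lambda_{s} = (2d)^{T-s}$ for $1 \leq s \leq T+1$.

\begin{defn}
\label{formdef}
We set
\[ F_{0} = \sum_{s=1}^{T} E_{s}, \hspace{2em} \textrm{where} \hspace{2em} E_{s} = \varpi^{-\Lambda_{s}} M_{I_{s},k_{s}} . \]
\end{defn}

From now on $F = F_{0} + G$ with $G$ integral. At a point $z$ where all $v_{z}(h_{j})$ vanish, $E_{1}$ is strictly larger than $G$ and than every other $E_{s}$. In particular $F \neq 0$.

\subsection{Leading Terms}

\begin{prop}
\label{leadingprop}
Let $z \in Y^{\an}$ and put $J = \{ j \in [q] : v_{z}(h_{j}) > 0 \}$. There exist a real number $\beta$ and a set $\mathcal{B}$ of at most $|J|$ edges with the following properties.
\begin{itemize}
\item[(A)] One can write $F = A_{0} \prod_{j \notin J} h_{j} + R_{0}$, with $A_{0}$ a form and $v_{z}(R_{0}) \geq \beta$.
\item[(B)] For each edge $i \to j$ outside $\mathcal{B}$ with $i, j \notin J$, one can write
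\[ F = h_{i} P A + c P h_{j}^{e} + R , \]
where $P$ and $A$ are forms, $c \in K^{\times}$, $e \geq 0$, and
\[ v_{z}(c P h_{j}^{e}) < \min \{ v_{z}(R), \beta \} . \]
\end{itemize}
\end{prop}

\begin{proof}
The hyperplanes $\widetilde{H}_{j}$ with $j \in J$ all contain $\red(z)$, so $|J| \leq n$.

\paragraph{Sizes of the Terms:} For $1 \leq s \leq T+1$ define
\[ D_{s} = \{ j \in [q] : v_{z}(h_{j}) \geq \Lambda_{s} \} . \]
Then $D_{1} \subset D_{2} \subset \cdots \subset D_{T+1} \subset J$. Call an index $s \leq T$ \emph{visible} if $D_{s} \subset I_{s}$. We have three estimates:
\begin{align}
\label{est1}
v_{z}(E_{s}) &\geq -\Lambda_{s} &&\textrm{for all } s, \\
\label{est2}
v_{z}(E_{s}) &\geq 0 &&\textrm{if } s \textrm{ is not visible}, \\
\label{est3}
v_{z}(E_{s}) &< -\Lambda_{s+1} &&\textrm{if } D_{s+1} \subset I_{s} .
\end{align}
The first holds because the $h_{j}$ are integral. For the second, $M_{I_{s},k_{s}}$ has a factor $h_{j}$ with $j \in D_{s}$. For the third, each of its $d$ factors has valuation less than $\Lambda_{s+1}$, so $v_{z}(E_{s}) < -\Lambda_{s} + d\Lambda_{s+1} = -d\Lambda_{s+1}$.

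\paragraph{The Visible Indices:} For $1 \leq k \leq \ell$, let $s(k)$ be the least visible index of level at least $k$. It exists because the index of $(J, \ell)$ is visible. Since the $D_{s}$ increase, every index which precedes a visible index in the same block is itself visible. Hence $s(k)$ has level exactly $k$, and
\[ s(1) < s(2) < \cdots < s(\ell) . \]
We claim that
\begin{equation}
\label{nested}
I_{s} = D_{s} \hspace{2em} \textrm{for every visible } s \leq s(\ell) .
\end{equation}
Suppose instead that $D_{s}$ is a proper subset of $I_{s}$. The block of $D_{s}$ then comes entirely before $s$. Its last index $s'$ satisfies $D_{s'} \subset D_{s} = I_{s'}$, so $s'$ is visible of level $\ell$. This gives $s(\ell) \leq s' < s$, a contradiction.

\paragraph{Proof of (A):} Put $\beta = -\Lambda_{s(\ell)+1}$. By (\ref{nested}), each visible $s \leq s(\ell)$ has $I_{s} \subset J$, so $E_{s}$ is divisible by $\prod_{j \notin J} h_{j}$. Let $R_{0}$ be the sum of $G$ and all the remaining $E_{s}$. Then $v_{z}(R_{0}) \geq \beta$ by (\ref{est1}) and (\ref{est2}).

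\paragraph{Proof of (B):} Let $\mathcal{B}$ consist of the edges $a_{k} \to b_{k}$ for which $D_{s(k)+1} \neq D_{s(k)}$. The indices $s(k)$ are distinct, and the chain $D_{s}$ increases at most $|J|$ times. So $|\mathcal{B}| \leq |J|$.

Consider an edge $a_{k} \to b_{k}$ outside $\mathcal{B}$ with $a_{k}, b_{k} \notin J$, and put $I = I_{s(k)}$ and $P = P_{I,k}$. By (\ref{nested}) we have $I = D_{s(k)} = D_{s(k)+1} \subset J$. In particular $a_{k}, b_{k} \notin I$, so
\[ E_{s(k)} = c P h_{b_{k}}^{e} \]
for some $c \in K^{\times}$ and $e \geq 0$. By (\ref{est3}) this term has valuation less than $-\Lambda_{s(k)+1}$.

Every visible $s < s(k)$ has level at most $k-1$, and satisfies $I_{s} = D_{s} \subset I$ by (\ref{nested}). By (\ref{divprop}) and (\ref{stepprop}), the term $E_{s}$ is then divisible by $P_{I,k-1} = h_{a_{k}} P$. Write the sum of these terms as $h_{a_{k}} P A$.

The remainder $R$ consists of $G$, the terms $E_{s}$ with $s < s(k)$ not visible, and the terms with $s > s(k)$. So $v_{z}(R) \geq -\Lambda_{s(k)+1}$ by (\ref{est1}) and (\ref{est2}). Finally $\beta \geq -\Lambda_{s(k)+1}$, because $s(k) \leq s(\ell)$.
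\end{proof}

\section{Application to Analytic Curves}

Extending the base field changes neither $F_{0}$ nor the integrality of $G$, so we now assume that $K$ is algebraically closed. In \S\ref{capsec}, $C$ is either the analytification of a smooth connected projective curve, or a closed disk or annulus with radii in $|K^{\times}|$. We fix an analytic map $f : C \to Y^{\an}$.

\subsection{Reductions of Analytic Maps}
\label{capsec}

\subsubsection{Vertices and Caps}

Call $\xi \in C$ a \emph{vertex} of $f$ if $\red(f(\xi))$ is not a closed point, and write $\Sigma$ for the set of vertices.

\begin{lem}
\label{vertexlem}
The set $\Sigma$ is finite, and $\red \circ f$ is constant on each connected component of $C \setminus \Sigma$. Each vertex $\xi$ is of type $2$, and $f$ induces a non-constant map
\[ \widetilde{f}_{\xi} : C_{\xi} \to \mathbb{P}^{n}_{\widetilde{K}} \]
from its residue curve. If $y \in C_{\xi}$ is a direction leading into a component $\Omega$ of $C \setminus \Sigma$, the value of $\red \circ f$ on $\Omega$ is $\widetilde{f}_{\xi}(y)$.
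\end{lem}

\begin{proof}
The curve $C$ is a finite union of strictly affinoid domains $V$, on each of which some $f^{*}x_{i}$ has maximal absolute value among the coordinates. The functions $f^{*}(x_{j}/x_{i})$ are power-bounded on $V$, so $\red \circ f$ factors through the canonical reduction of $V$. A vertex in $V$ must then reduce to a generic point of that reduction. By Appendix~\ref{curveapp}(1) there are finitely many such points, and they are of type $2$. The inverse images of closed points under $\red \circ f$ are open and pairwise disjoint, which gives the constancy.

The map $\widetilde{f}_{\xi}$ is defined by the reductions at $\xi$ of the $f^{*}(x_{j}/x_{i})$. It is non-constant by the definition of a vertex. For the last claim choose $i$ so that $\widetilde{f}_{\xi}(y)$ lies in the chart $x_{i} \neq 0$, and lift its affine coordinates to $c_{j} \in \mathcal{O}_{K}$. Each function $f^{*}(x_{j}/x_{i}) - c_{j}$ either has positive valuation at $\xi$, or has valuation zero and a reduction vanishing at $y$. In both cases its valuation is positive just beyond $\xi$ in the direction $y$.
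\end{proof}

\begin{defn}
\label{capdef}
A \emph{cap} at a vertex $\xi$ is a connected component $\Omega$ of $C \setminus \Sigma$ such that:
\begin{itemize}
\item[-] the closure of $\Omega$ is $\Omega \cup \{ \xi \}$;
\item[-] $\Omega$ is an open disk, if $C$ is not projective; and
\item[-] $f^{*}F$ is either identically zero or nowhere zero on $\Omega$.
\end{itemize}
A closed point of $C_{\xi}$ is \emph{capped} if it is a direction leading into a cap at $\xi$.
\end{defn}

Let $\Omega$ be a cap at $\xi$, and put $z = f(\xi)$. For a section $Q$ of $\mathcal{L}^{e}$ with $v_{z}(Q) < \infty$, write $N_{\Omega}(Q)$ for the number of zeros of $f^{*}Q$ in $\Omega$, counted with multiplicity. Choose $x_{i}$ not vanishing at the point $\red(f(\Omega))$. Then $g = f^{*}(Q/x_{i}^{e})$ is meromorphic on $C$ and has no pole in $\Omega$. By Appendix~\ref{curveapp}(2),
\begin{equation}
\label{argprinc}
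N_{\Omega}(Q) = \sum_{y} \ord_{y}(\widetilde{g}) ,
\end{equation}
where $y$ runs over the directions at $\xi$ leading into $\Omega$. In particular we have Rouch\'e's theorem in the form
\begin{equation}
\label{rouche}
v_{z}(Q - Q') > v_{z}(Q) \hspace{1em} \Longrightarrow \hspace{1em} N_{\Omega}(Q) = N_{\Omega}(Q') .
\end{equation}

\subsubsection{Branching at a Vertex}

\begin{prop}
\label{valenceprop}
For each vertex $\xi$, at least $\kappa + 1$ closed points of $C_{\xi}$ are not capped.
\end{prop}

\begin{proof}
Put $z = f(\xi)$, and let $J$, $\beta$ and $\mathcal{B}$ be as in \autoref{leadingprop}. Then $J$ is the set of $j$ for which $\widetilde{H}_{j}$ contains the image of $\widetilde{f}_{\xi}$. For a closed point $y \in C_{\xi}$ define
\[ B(y) = \{ j \in [q] \setminus J : \widetilde{f}_{\xi}(y) \in \widetilde{H}_{j} \} . \]
By general position,
\begin{equation}
\label{smallsets}
|B(y)| \leq n - |J| .
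\end{equation}

\paragraph{Propagation of Zeros:} Suppose that $y$ leads into a cap $\Omega$. We claim that every edge outside $\mathcal{B}$ which starts in $B(y)$ ends in $B(y) \cup J$.

All directions leading into $\Omega$ have the same image under $\widetilde{f}_{\xi}$, by \autoref{vertexlem}. So (\ref{argprinc}) shows that an index $j \notin J$ lies in $B(y)$ if and only if $N_{\Omega}(h_{j}) > 0$.

Suppose first that $v_{z}(F) < \beta$. Then $f^{*}F$ is not identically zero, so $N_{\Omega}(F) = 0$ by the definition of a cap. By \autoref{leadingprop}(A) and (\ref{rouche}), the section $A_{0} \prod_{j \notin J} h_{j}$ has no zero in $\Omega$ either. Thus $B(y)$ is empty, and there is nothing to prove.

Now suppose that $v_{z}(F) \geq \beta$, which includes the case $f(C) \subset X$. Let $i \to j$ be an edge outside $\mathcal{B}$ with $i \in B(y)$ and $j \notin J$. By \autoref{leadingprop}(B),
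\[ h_{i} P A = - c P h_{j}^{e} + (F - R), \hspace{2em} v_{z}(F - R) > v_{z}(c P h_{j}^{e}) . \]
In particular $v_{z}(P)$ and $v_{z}(A)$ are finite, and (\ref{rouche}) gives
\[ N_{\Omega}(h_{i}) + N_{\Omega}(P) + N_{\Omega}(A) = N_{\Omega}(P) + e N_{\Omega}(h_{j}) . \]
As $N_{\Omega}(h_{i}) > 0$ and $N_{\Omega}(A) \geq 0$, we get $N_{\Omega}(h_{j}) > 0$. So $j \in B(y)$, as claimed.

\paragraph{Expansion:} Let $B$ be the union of the sets $B(y)$ over all capped $y$. We claim that $|B| < n$. If not, add these sets one at a time until their union $B'$ first has at least $n$ elements. By (\ref{smallsets}),
\[ |B' \cup J| \leq (n-1) + (n - |J|) + |J| < 2n . \]
Choose $W \subset B'$ with $|W| = n$, and $U \supset B' \cup J$ with $|U| = 2n$. By the previous step, each edge from $W$ to $[q] \setminus U$ belongs to $\mathcal{B}$. Since $|\mathcal{B}| \leq n$, this contradicts \autoref{graphlem}.

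\paragraph{Counting Hyperplanes:} The curve $C_{\xi}$ is projective and $\widetilde{f}_{\xi}$ is not constant, so its image meets every hyperplane. Hence each $j \in [q] \setminus (J \cup B)$ lies in $B(y)$ for some $y$ which is not capped. The number of such $j$ is at least
\[ q - |J| - (n-1) = \kappa n + 1 - |J| > \kappa (n - |J|) . \]
By (\ref{smallsets}), more than $\kappa$ points $y$ are needed to account for them.
\end{proof}

\subsection{Hyperbolicity}

We now deduce the two theorems of \S\ref{resultsec}.

\subsubsection{Proof of \autoref{annulusthm}}

After enlarging $K$ we may assume that $|K^{\times}| = \mathbb{R}_{>0}$. Any disk or annulus is then an increasing union of closed ones of the kind considered in \S\ref{capsec}, so we may assume that $C$ is closed. By \autoref{vertexlem} it suffices to show that $\Sigma$ is empty. The hypothesis on $f$ says that $f^{*}F$ is identically zero or nowhere zero, so the last condition of \autoref{capdef} is automatic.

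Let $\Gamma \subset C$ be the skeleton: the boundary point if $C$ is a disk, and the segment joining the boundary points if $C$ is an annulus. Suppose there is a vertex outside $\Gamma$. Such vertices correspond to closed disks in $C \setminus \Gamma$. Choose one, $\xi$, whose disk is minimal for inclusion. The maximal open subdisks of this disk contain no vertices, so they are caps at $\xi$. Thus only one point of $C_{\xi} \cong \mathbb{P}^{1}$ can fail to be capped, which contradicts \autoref{valenceprop}.

Therefore $\Sigma \subset \Gamma$. If $\xi \in \Sigma$, then all but at most two points of $C_{\xi}$ lead into open disks disjoint from $\Gamma$, and these disks are caps. This again contradicts \autoref{valenceprop}. \qed

\subsubsection{Proof of \autoref{curvethm}}

The set $\Sigma$ is not empty. Otherwise $\pi \circ f$ would map the projective curve $C$ into an affine chart, so $\pi \circ f$ and hence $f$ would be constant. Put $m = 0$ if $f(C) \subset X$, and $m = \# f^{-1}(X)$ otherwise.

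Form a bipartite graph $\mathcal{G}$ as follows. Its nodes are the points of $\Sigma$ and the components of $C^{\an} \setminus \Sigma$ which are not caps. Its edges are the directions at points of $\Sigma$ which lead into those components. By Appendix~\ref{curveapp}(3), all but finitely many components of $C^{\an} \setminus \Sigma$ are open disks, and all but at most $m$ of these disks are caps. So $\mathcal{G}$ is finite, and by the same reference its first Betti number is at most $t(C)$.

Let $N$ be the number of edges of $\mathcal{G}$. By \autoref{valenceprop} we have $N \geq (\kappa+1)|\Sigma|$. A component which meets only one edge and is not a cap must contain an isolated zero of $f^{*}F$, so there are at most $m$ of these. Hence at most $(N+m)/2$ of the nodes are components. It follows that
\[ t(C) \geq N - |\Sigma| - \frac{N+m}{2} + 1 , \]
and therefore
\begin{equation}
\label{finalineq}
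2\,t(C) + m \geq (\kappa - 1)|\Sigma| + 2 .
\end{equation}
Since $|\Sigma| \geq 1$, this gives $2\,t(C) + m \geq \kappa + 1$.

If $f(C) \subset X$ then $|\Sigma| \geq 2$, because with a single vertex every component would be a cap. In this case (\ref{finalineq}) gives $t(C) \geq \kappa$. \qed

\appendix

\section{Berkovich Curves}
\label{curveapp}

Let $K$ be complete and algebraically closed, and let $C$ be as in \S\ref{capsec}. We use the following standard facts.

\begin{itemize}
\item[(1)] A point $\xi \in C$ is of type $2$ if the residue field of its completed residue field has transcendence degree one over $\widetilde{K}$. The \emph{residue curve} $C_{\xi}$ is the smooth projective curve with this function field. The directions in $C$ issuing from $\xi$ correspond to distinct closed points of $C_{\xi}$, and every closed point occurs unless $\xi$ is a boundary point of $C$. If $V \subset C$ is a strictly affinoid domain, each generic point of its canonical reduction has exactly one preimage in $V$, which is of type $2$. See \cite[\S2.4, Ch.~4]{Be}.

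\item[(2)] Let $g$ be a non-zero meromorphic function on $C$, and $\xi$ a point of type $2$. Write $\widetilde{g}$ for the reduction at $\xi$ of $g/c$, where $c \in K^{\times}$ satisfies $|c| = |g(\xi)|$. The \emph{slope formula} says that $v(g)$ is piecewise affine, that its outgoing slope at $\xi$ in the direction $y$ is $\ord_{y}(\widetilde{g})$, that the outgoing slopes sum to zero at each interior point of type $2$, and that the slope towards a zero or pole is the order of $g$ there. See \cite[Thm.~5.15]{BPR} for projective curves.

Now let $C$ be projective and let $\Omega$ be a connected component of $C \setminus \{ \xi \}$. Summing slopes shows that the degree of the divisor of $g$ on $\Omega$ equals $\sum_{y} \ord_{y}(\widetilde{g})$, where $y$ runs over the directions at $\xi$ leading into $\Omega$. For any $C$ the same formula holds when $\Omega$ is an open disk with boundary point $\xi$, by Weierstrass preparation.

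\item[(3)] Let $C$ be projective and let $\Sigma$ be a non-empty finite set of points of type $2$. By the semistable reduction theorem, $\Sigma$ lies in the vertex set of a \emph{skeleton}. This is a finite graph onto which $C$ deformation retracts, and whose complement is a disjoint union of open disks. Its first Betti number is the toric rank $t(C)$. See \cite{BL} and \cite[\S\S3--4]{BPR}.

In particular all but finitely many components of $C \setminus \Sigma$ are open disks, and only finitely many directions lead into any one component. The incidence graph of $\Sigma$ with any finite collection of components is obtained from a skeleton by subdividing, contracting and deleting edges and attaching leaves. So its first Betti number is at most $t(C)$.
\end{itemize}

\begin{thebibliography}{AWW08}

\bibitem[ACW08]{ACW}
T.~T.~H. An, W.~Cherry and J.~T.-Y. Wang.
Algebraic degeneracy of non-archimedean analytic maps.
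\emph{Indag. Math.} 19 (2008).

\bibitem[AWW08]{AWW}
T.~T.~H. An, J.~T.-Y. Wang and P.-M. Wong.
Non-archimedean analytic curves in the complements of hypersurface divisors.
\emph{J. Number Theory} 128 (2008).

\bibitem[Ber90]{Be}
V.~G. Berkovich.
\emph{Spectral theory and analytic geometry over non-Archimedean fields}.
Math. Surveys Monogr. 33, American Mathematical Society, 1990.

\bibitem[BL85]{BL}
S.~Bosch and W.~L\"utkebohmert.
Stable reduction and uniformization of abelian varieties I, II.
\emph{Math. Ann.} 270 (1985); \emph{Invent. Math.} 78 (1984).

\bibitem[BPR13]{BPR}
M.~Baker, S.~Payne and J.~Rabinoff.
On the structure of non-Archimedean analytic curves.
In \emph{Tropical and non-Archimedean geometry}, Contemp. Math. 605, 2013.

\bibitem[Bro17]{Br}
D.~Brotbek.
On the hyperbolicity of general hypersurfaces.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 126 (2017).

\bibitem[Che94]{Ch94}
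W.~Cherry.
Non-Archimedean analytic curves in abelian varieties.
\emph{Math. Ann.} 300 (1994).

\bibitem[Che96]{Ch96}
W.~Cherry.
A non-Archimedean analogue of the Kobayashi semi-distance and its non-degeneracy on abelian varieties.
\emph{Illinois J. Math.} 40 (1996).

\bibitem[Cle86]{Cl}
H.~Clemens.
Curves on generic hypersurfaces.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 19 (1986).

\bibitem[Duv04]{Du}
J.~Duval.
Une sextique hyperbolique dans $\mathbb{P}^{3}(\mathbb{C})$.
\emph{Math. Ann.} 330 (2004).

\bibitem[Huy16]{Hu}
D.~T. Huynh.
Construction of hyperbolic hypersurfaces of low degree in $\mathbb{P}^{n}(\mathbb{C})$.
\emph{Internat. J. Math.} 27 (2016).

\bibitem[HY00]{HY}
P.-C. Hu and C.-C. Yang.
\emph{Meromorphic functions over non-Archimedean fields}.
Kluwer, 2000.

\bibitem[JV21]{JV}
A.~Javanpeykar and A.~Vezzani.
Non-archimedean hyperbolicity and applications.
\emph{J. Reine Angew. Math.} 778 (2021).

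\bibitem[KT95]{KT}
Ha Huy Khoai and Mai Van Tu.
$p$-adic Nevanlinna--Cartan theorem.
\emph{Internat. J. Math.} 6 (1995).

\bibitem[Pin73]{Pi}
M.~S. Pinsker.
On the complexity of a concentrator.
In \emph{Proceedings of the 7th International Teletraffic Congress}, 1973.

\bibitem[Ru01]{Ru}
M.~Ru.
A note on $p$-adic Nevanlinna theory.
\emph{Proc. Amer. Math. Soc.} 129 (2001).

\bibitem[RV20]{RV}
R.~Rodr\'iguez V\'azquez.
Hyperbolicity notions for varieties defined over a non-Archimedean field.
\emph{Michigan Math. J.} 69 (2020).

\bibitem[SY97]{SY}
Y.-T. Siu and S.-K. Yeung.
Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees.
\emph{Amer. J. Math.} 119 (1997).

\bibitem[SZ02]{SZ}
B.~Shiffman and M.~Zaidenberg.
Hyperbolic hypersurfaces in $\mathbb{P}^{n}$ of Fermat--Waring type.
\emph{Proc. Amer. Math. Soc.} 130 (2002).

\bibitem[Zai89]{Za}
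M.~Zaidenberg.
Stability of hyperbolic imbeddedness and construction of examples.
\emph{Math. USSR-Sb.} 63 (1989).

\end{thebibliography}

\end{document}
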